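\documentclass[oneside,reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}_p^{\nu}(E)}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A dyadic parametrix for integro-differential equations]{On a dyadic parametrix in the $L_p$-theory of integro-differential operators with spatially dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

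\begin{abstract}
A short proof is given of the theorem of Janreung, Siripraparat and Saksurakan on $L_p$-solvability of the parabolic integro-differential Cauchy problem with a spatially dependent coefficient and a L\'evy measure of O-regularly varying profile. The solution is built from a parametrix acting on Littlewood--Paley blocks. One pointwise kernel bound yields the existence, the estimates and the continuity of the operator. The argument covers every $p\in(1,\infty)$ and Dini continuous coefficients.
\end{abstract}
\maketitle

\section{Introduction}

For $\sigma\in(0,2)$, denote by $\mathfrak{A}^\sigma$ the set of L\'evy measures $\nu$ on $\R^d\setminus\{0\}$ of order $\sigma$, meaning that $\sigma$ is the infimum of the $\alpha<2$ for which $\int_{|y|\le1}|y|^\alpha\nu(dy)$ is finite. Given $\nu\in\mathfrak A^\sigma$ and $\lambda\ge0$, we are concerned with the problem
\begin{equation}\label{eq:main}
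\partial_tu=L^{m,\nu}u-\lambda u+f\quad\text{in }E=[0,T]\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
where
\[
L^{m,\nu}v(x)=\int\left[v(x+y)-v(x)-\chi_\sigma(y)\,y\cdot\nabla v(x)\right]m(t,x,y)\,\nu(dy).
\]
Here $\chi_\sigma=0$ for $\sigma<1$, $\chi_1(y)=1_{|y|\le1}$, and $\chi_\sigma=1$ for $\sigma>1$. The measure may be singular and non-symmetric. Its scaling is described by
\[
w(r)=\nu(|y|>r)^{-1},\qquad r>0,
\]
which is taken to be O-regularly varying (O-RV) at zero and at infinity.

For $\nu(dy)=dy/|y|^{d+\sigma}$, the $L_p$-theory of (\ref{eq:main}) goes back to \cite{MPr92}. Elliptic equations with merely measurable $m=m(y)$ were treated in \cite{DK12}. Coefficients which are measurable in $y$ and H\"older continuous of order $\beta$ in $x$ were handled in \cite{MPr14} for $p>d/\beta$, and in \cite{DJK23} for all $p>1$. Recently the H\"older condition was relaxed to a Dini condition in \cite{Ryu} (for elliptic equations) and to the sharp square-Dini condition in \cite{DJK26}. These two papers use the density of $\nu$ to obtain pointwise bounds by the Hardy--Littlewood maximal function, and they take the theory for $x$-independent coefficients as an input.

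As for more general measures, the case of O-RV $w$ and $m=1$ was solved in \cite{MPh}. Very singular measures of a fixed order, depending on $t$ but not on $x$, were studied in \cite{DR} by a level set argument. The result which allows both an O-RV profile and an $x$-dependent coefficient is \cite[Theorem 1]{JSS}, valid for $p>d/\beta$. The only proof of it known to us is the original one. It starts from the density estimates and the solvability theorem of \cite{MPh}. It then verifies one H\"ormander condition for the continuity of the operator and a second, parabolic one for $m=m(t,y)$. The dependence on $x$ is added as in \cite{MPr14}, through Sobolev embedding in the frozen variable, a partition of unity, and product and interpolation inequalities.

We replace this chain by one construction. Write $f(s,\cdot)$ as a superposition of bumps $\varphi_j(\cdot-z)$ of frequency $2^j$, and evolve each bump by the equation whose coefficient is frozen at its own center $z$. The evolved bump keeps its frequency, so the scales can be summed by the Littlewood--Paley inequality. It also dies out before moving much farther than $2^{-j}$, so the freezing errors form a convergent series. Both facts are made quantitative by a single majorant (Lemma \ref{lem:kernel}). No solvability or continuity theorem for non-local operators is quoted, not even for $m=1$. The non-elementary inputs are three textbook inequalities, listed in Section \ref{sec:not}. The restriction $p>d/\beta$ never arises.

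Several ingredients have a history. Freezing at the source point is Levi's parametrix method \cite{Levi}; see \cite{KK,BSK} for L\'evy-type operators. Bounding a kernel by separating the small jumps from a series of convolution powers of the large ones is a standard device, used for instance in \cite{KK,KS}. Littlewood--Paley blocks of heat kernels with singular L\'evy measures were estimated in \cite{HWW} to prove Schauder estimates. The closest precedent for our summation is the proof of operator boundedness in \cite{DJK26}, where the action on each block is split into a frequency-localized term and an error controlled by the modulus of continuity at scale $2^{-j}$. Our contribution is to apply Levi's method block by block, with a majorant that is a product of a function of time and a function of space and is common to all frozen coefficients.

\section{Notations, Assumptions, Main Result, Example}

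\subsection{Notations}\label{sec:not}
We keep the conventions of \cite{JSS}, apart from the normalization of the Fourier transform.
\begin{itemize}
\item $\hat v(\xi)=\mathcal Fv(\xi)=\int e^{-i\xi\cdot x}v(x)dx$. The spectrum of $v$ is $\supp\hat v$. Convolutions and Fourier transforms act in $x$ only, and $\mathcal S$ is the Schwartz space.
\item $L^\nu=L^{1,\nu}$, and $\mu(dy)=\frac12\left(\nu(dy)+\nu(-dy)\right)$ is the symmetrization of $\nu$.
\item $\tilde\nu_R(dy)=w(R)\nu(R\,dy)$. For integers $j\ge0$ we put
\[
a_j=w(2^{-j})^{-1},\qquad \mu_j(dy)=a_j^{-1}\mu(2^{-j}dy).
\]
\item For a finite sequence of functions, $|(v_j)|_{L_p(l_2)}=\big|(\sum_j|v_j|^2)^{1/2}\big|_{L_p}$.
\item We fix real radial $\varphi_j\in\mathcal S$, $j\ge0$, with $\sum_j\hat\varphi_j^2=1$, $\supp\hat\varphi_0\subset\{|\xi|\le2\}$, $\supp\hat\varphi_1\subset\{1\le|\xi|\le4\}$, and $\hat\varphi_j(\xi)=\hat\varphi_1(2^{1-j}\xi)$ for $j\ge1$.
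\item Unless stated otherwise, $N$ depends only on $d,p,\nu$ and on $k,K,\kappa$ from Assumption \textbf{C} below. In particular it does not depend on $j$, $\lambda$ or $T$.
\end{itemize}

The following classical facts hold for $1<p<\infty$ and finite sequences, with $N=N(d,p)$.

\smallskip\noindent\textbf{(LP)} (Littlewood--Paley; \cite[Section 6.1]{Gra}.) We have $|(\varphi_j*v)|_{L_p(l_2)}\le N|v|_{L_p}$. If $\supp\hat v_j\subset\supp\hat\varphi_j$, then $|\sum_jv_j|_{L_p}\le N|(v_j)|_{L_p(l_2)}$.

\smallskip\noindent\textbf{(FS)} (Fefferman--Stein; \cite{FS}.) The Hardy--Littlewood maximal operator $M$ on the real line satisfies $|(Mv_j)|_{L_p(l_2)}\le N|(v_j)|_{L_p(l_2)}$.

\smallskip\noindent\textbf{(CZ)} (Calder\'on--Zygmund theorem for diagonal kernels; \cite{BCP}, \cite[Chapter II, Sections 3 and 5]{Ste}.) Let $h_j\in L_1\cap L_2$, $|h_j|_{L_1}\le B$, and
\[
\int_{|x|\ge2|y|}\max_j|h_j(x-y)-h_j(x)|\,dx\le B,\qquad y\neq0.
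\]
Then $|(h_j*v_j)|_{L_p(l_2)}\le NB|(v_j)|_{L_p(l_2)}$.

\subsection{Assumptions}
The function $w$ is finite and positive. It is O-RV at zero and infinity if, for every $x>0$,
\[
r_1(x)=\limsup_{r\to0}\frac{w(rx)}{w(r)}<\infty,\qquad r_2(x)=\limsup_{r\to\infty}\frac{w(rx)}{w(r)}<\infty .
\]
Its indices $p_i$ and $q_i$ are the limits of $\log r_i(x)/\log x$ as $x\to0$ and $x\to\infty$ respectively (see \cite{AA}).

\medskip\noindent\textbf{Assumption A.} For $i=1,2$, we have $0<p_i\le q_i<1$ when $\sigma<1$, $0<p_i\le1\le q_i<2$ when $\sigma=1$, and $1<p_i\le q_i<2$ when $\sigma>1$.

\medskip\noindent\textbf{Assumption B.}
\[
c_0:=\inf_{R>0,\ |\xi|=1}\int_{|y|\le1}|\xi\cdot y|^2\,\tilde\nu_R(dy)>0 .
\]

\noindent\textbf{Assumption C.} The coefficient $m$ is measurable, $0<k\le m\le K$, and
\[
|m(t,x,y)-m(t,z,y)|\le\kappa(|x-z|),\qquad \int_0^1\kappa(r)\frac{dr}r<\infty,
\]
for a non-decreasing function $\kappa$. When $\sigma=1$, for all $(t,x)\in E$ and $0<r<R<\infty$,
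\[
\int_{r<|y|\le R}y\,\nu(dy)=\int_{r<|y|\le R}y\,m(t,x,y)\,\nu(dy)=0 .
\]

\begin{rem}\label{rem:C}
In \cite{JSS} it is required that $\int_{|y|\le1}\kappa(|y|)|y|^{-d-\beta}dy<\infty$ for some $\beta\in(0,1)$. In polar coordinates this reads $\int_0^1\kappa(r)r^{-1-\beta}dr<\infty$, which implies our condition on $\kappa$. The continuity of $w$ and $\kappa$, also assumed there, will not be used. The remaining hypotheses are the same.
\end{rem}

\subsection{Function Spaces and Main Result}
The space $H_p^\nu$ is the closure of $\mathcal S$ in the norm $|v|_{H_p^\nu}=|v-L^\mu v|_{L_p}$. Let $P_t$ be the symmetric convolution semigroup generated by $L^\mu$. Since $(I-L^\mu)^{-1}=\int_0^\infty e^{-t}P_t\,dt$ is a contraction on $L_p$, the space $H_p^\nu$ is a subspace of $L_p$, and its norm is equivalent to $|v|_{L_p}+|L^\mu v|_{L_p}$.

Put $H_p^\nu(E)=L_p([0,T];H_p^\nu)$. The Banach space $\cH$ consists of those $u\in H_p^\nu(E)$ which have the form $u(t)=\int_0^tF(s)ds$ with $F\in L_p(E)$. We write $\partial_tu=F$, and the norm is $|u|_{H_p^\nu(E)}+|\partial_tu|_{L_p(E)}$. The operators $L^{m,\nu}$ and $L^\nu$ act on $H_p^\nu$ by continuous extension from $\mathcal S$, which is justified in Corollary \ref{cor:cont}.

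\begin{defn}
A solution of (\ref{eq:main}) is a function $u\in\cH$ for which $\partial_tu=L^{m,\nu}u-\lambda u+f$ in $L_p(E)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\nu\in\mathfrak A^\sigma$, let $w$ be O-RV at zero and infinity, and let \textbf{A}, \textbf{B}, \textbf{C} hold. Let $1<p<\infty$. For every $\lambda\ge0$ and $f\in L_p(E)$, problem (\ref{eq:main}) has exactly one solution $u\in\cH$. There are $\lambda_0,N>0$, depending only on $d,p,\nu,\kappa,k,K$, such that for $\lambda\ge\lambda_0$
\begin{align*}
|\partial_tu|_{L_p(E)}+|L^\nu u|_{L_p(E)}&\le N|f|_{L_p(E)},\\
|u|_{L_p(E)}&\le N(T\wedge\lambda^{-1})|f|_{L_p(E)}.
\end{align*}
For all $\lambda\ge0$ we have $|u|_{H_p^\nu(E)}\le Ne^{\lambda_0T}|f|_{L_p(E)}$.
\end{thm}

By Remark \ref{rem:C}, this contains \cite[Theorem 1]{JSS}.

\subsection{Example}
\begin{example}
Let $\nu$ be the sum of the measures $|y_i|^{-1-\sigma}dy_i$ carried by the $d$ coordinate axes (cf.\ \cite[Example 1]{JSS}). Then $w(r)$ is a multiple of $r^\sigma$, and \textbf{A}, \textbf{B} hold. Theorem \ref{thm:main} applies for every $p>1$. It admits the modulus $\kappa(r)=\log^{-2}(e+1/r)$, which satisfies no H\"older condition.
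\end{example}

\section{Symbol and Kernel Estimates}

The hypotheses of Theorem \ref{thm:main} are in force from now on, and we may suppose $k\le1\le K$. Assumption \textbf{A} is used only through the following moment bound, proved in the Appendix: for some $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:mom}
\int\Big(|y|^2\wedge|y|^{2\varepsilon}+|y|\,\big|\chi_\sigma(y)-1_{|y|\le1}\big|\Big)\mu_j(dy)\le N,\qquad j\ge0 .
\end{equation}

It is convenient to express all operators through $\mu$. Let $\cM$ be the convex set of measurable functions $b(t,x,y)$ such that
\begin{gather*}
0\le b\le2K,\qquad b(t,x,y)+b(t,x,-y)\ge2k,\\
|b(t,x,y)-b(t,z,y)|\le2\kappa(|x-z|),
\end{gather*}
and, when $\sigma=1$, $\int_{r<|y|\le R}y\,b(t,x,y)\mu(dy)=0$ for all $0<r<R<\infty$. The density $\theta=d\nu/d\mu$ can be chosen with $\theta\ge0$ and $\theta(y)+\theta(-y)=2$ everywhere. Thus $1$, $\theta$ and $m\theta$ belong to $\cM$.

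For $b\in\cM$, define the operator frozen at $z$ and its symbol by
\begin{align*}
\cL^b_{t,z}v(x)&=\int\nabla^j_yv(x)\,b(t,z,y)\,\mu(dy),\\
\nabla_y^jv(x)&=v(x+y)-v(x)-\chi_\sigma(2^jy)\,y\cdot\nabla v(x),\\
\psi^b(t,z,\xi)&=\int\left[e^{i\xi\cdot y}-1-i\chi_\sigma(2^jy)\,\xi\cdot y\right]b(t,z,y)\,\mu(dy).
\end{align*}
Neither $\cL^b_{t,z}$ nor $\psi^b$ depends on $j$; for $\sigma=1$ this is the cancellation condition. We write $\cL^bv(t,x)=\cL^b_{t,x}v(x)$, so that
\[
\cL^1=L^\mu,\qquad \cL^\theta=L^\nu,\qquad \cL^{m\theta}=L^{m,\nu}.
\]
With $\cD_jv(x)=\int|\nabla^j_yv(x)|\,\mu(dy)$ and $\omega=2(\kappa\wedge K)$, we have
\begin{equation}\label{eq:D}
|\cL^b_{t,z}v|\le2K\,\cD_jv,\qquad|\cL^b_{t,x}v-\cL^b_{t,z}v|\le\omega(|x-z|)\,\cD_jv .
\end{equation}
Taylor's formula and (\ref{eq:mom}) give $|\cD_0v|_{L_p}\le N|v|_{W_p^2}$. Hence the Sobolev space $W_p^2$ is continuously and densely embedded in $H_p^\nu$.

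For $0\le s\le t\le T$, the frozen evolution of the bump $\varphi_j$ is
\[
G_j^z(s,t,\cdot)=\mathcal F^{-1}\left[\exp\left\{\int_s^t\big(\psi^b(r,z,\xi)-\lambda\big)dr\right\}\hat\varphi_j(\xi)\right].
\]
By Fourier inversion,
\begin{equation}\label{eq:G}
G_j^z(s,t,\cdot)=\varphi_j+\int_s^t(\cL^b_{r,z}-\lambda)G_j^z(s,r,\cdot)\,dr .
\end{equation}
For a non-negative measure or function $\pi$ put $[\pi]=\int(1+|y|)^\varepsilon\pi(dy)$, and note that $[\pi*\pi']\le[\pi][\pi']$. Finally, set
\[
c=\min\{1/2,\ kc_0/36\},\qquad\lambda_*=\max\{1,\ 3a_0\}.
\]

\begin{lem}\label{lem:kernel}
There are bounded positive $C^1$ functions $\tilde h_j$, $j\ge0$, with
\begin{equation}\label{eq:h}
[\tilde h_j]\le N,\qquad|\nabla\tilde h_j|\le N\tilde h_j,
\end{equation}
for which the following holds with $h_j(x)=2^{jd}\tilde h_j(2^jx)$. For all $b\in\cM$, $\lambda\ge\lambda_*$, $z\in\R^d$ and $0\le s<t\le T$, the function $G=G_j^z(s,t,\cdot)$ satisfies
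\[
|G|+2^{-j}|\nabla G|+a_j^{-1}\cD_jG\le e^{-c(a_j+\lambda)(t-s)}h_j .
\]
\end{lem}

\begin{proof}
Write $G(x)=2^{jd}g(2^jx)$, and put
\[
\tau=a_j(t-s),\qquad\bar b(y)=\frac1{t-s}\int_s^tb(r,z,2^{-j}y)\,dr .
\]
Let $\pi_j=(2K/c)1_{|y|>\Lambda}\,\mu_j$ with $\Lambda\ge1$. By (\ref{eq:mom}), $[\pi_j]\le N\Lambda^{-\varepsilon}$, so we can fix $\Lambda$ such that $[\pi_j]\le1/2$ for all $j$. Cutting the rescaled symbol at $|y|=\Lambda$, we get $g=g_0*P$, where
\begin{align*}
\hat g_0(\xi)&=e^{\tau\Psi(\xi)-\lambda(t-s)}\hat\varphi_j(2^j\xi),\\
\Psi(\xi)&=\int\left[1_{|y|\le\Lambda}e^{i\xi\cdot y}-1-i\chi_\sigma(y)\,\xi\cdot y\right]\bar b(y)\,\mu_j(dy),\\
\hat P(\xi)&=\exp\left\{\tau\int_{|y|>\Lambda}e^{i\xi\cdot y}\,\bar b(y)\,\mu_j(dy)\right\}.
\end{align*}

\noindent\textbf{Estimate of $g_0$.} Let $|\xi|\le2$. We use $1-\cos x\ge x^2/3$ for $|x|\le2$, the symmetry of $\mu_j$, the bound $\bar b(y)+\bar b(-y)\ge2k$, and Assumption \textbf{B}:
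\[
\mathfrak R\Psi(\xi)\le-\frac k3\int_{|y|\le1}|\xi\cdot y|^2\mu_j(dy)\le-\frac{kc_0}3|\xi|^2 .
\]
If $j\ge1$, then $1/2\le|\xi|\le2$ on the support of $\hat\varphi_j(2^j\cdot)$, and so $\mathfrak R\Psi\le-3c$ there. If $j=0$, then $\mathfrak R\Psi\le0$ and $\lambda(t-s)/2\ge3c\tau$. In both cases, on that support,
\[
\big|e^{\tau\Psi-\lambda(t-s)}\big|\le e^{-3c\tau-\lambda(t-s)/2}.
\]
Only jumps with $|y|\le\Lambda$ oscillate in $\Psi$. Therefore (\ref{eq:mom}) shows that the derivatives of $\Psi$ of orders $1,\dots,d+1$ are bounded by $N$ on $\{|\xi|\le2\}$. Also, $\hat\varphi_j(2^j\cdot)$ is one of two fixed test functions. Let $\Phi(x)=(1+|x|^2)^{-(d+1)/2}$. Integrating by parts up to $d+1$ times in the inversion formula, we find for $|\gamma|\le2$
\[
|D^\gamma g_0|\le N(1+\tau)^{d+1}e^{-3c\tau-\lambda(t-s)/2}\,\Phi\le Ne^{-2c\tau-c\lambda(t-s)}\,\Phi .
\]

\noindent\textbf{Estimate of $P$.} Expand the exponential and use $\bar b\le2K$ and the symmetry of $\mu_j$. This shows that $P$ is a non-negative measure and that
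\[
P\le\sum_{n\ge0}\frac{(c\tau)^n}{n!}\,\pi_j^{*n}\le e^{c\tau}\,\Gamma_j,\qquad\text{where }\ \Gamma_j=\sum_{n\ge0}\pi_j^{*n},\quad[\Gamma_j]\le2 .
\]

Let $Q_j=\Phi*\Gamma_j$. The two estimates give
\[
|D^\gamma g|\le Ne^{-c(a_j+\lambda)(t-s)}Q_j,\qquad|\gamma|\le2 .
\]
Like $\Phi$, the function $Q_j$ satisfies $Q_j(x+y)\le NQ_j(x)$ for $|y|\le1$. We apply Taylor's formula for $|y|\le1$, the triangle inequality for $|y|>1$, and (\ref{eq:mom}), to obtain
\[
\int|\nabla_y^0g|\,\mu_j(dy)\le Ne^{-c(a_j+\lambda)(t-s)}\big(Q_j+Q_j*(1_{|y|>1}\mu_j)\big).
\]
Since $a_j^{-1}\cD_jG(x)=2^{jd}\int|\nabla^0_yg(2^jx)|\,\mu_j(dy)$, the required bound holds with
\[
\tilde h_j=N\big(Q_j+Q_j*(1_{|y|>1}\mu_j)\big).
\]
Properties (\ref{eq:h}) follow from $[\Phi]<\infty$, $[\Gamma_j]\le2$, (\ref{eq:mom}) and $|\nabla\Phi|\le N\Phi$.
\end{proof}

The majorant defines positive operators on $L_p(E)$,
\[
\cK_jg(t,x)=\int_0^t(a_j+\lambda)e^{-c(a_j+\lambda)(t-s)}\big(h_j*|g(s,\cdot)|\big)(x)\,ds .
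\]

\begin{lem}\label{lem:vector}
For every finite sequence $g_j\in L_p(E)$,
\[
|(\cK_jg_j)|_{L_p(E;l_2)}\le N|(g_j)|_{L_p(E;l_2)}.
\]
\end{lem}

\begin{proof}
Extend $g_j$ by zero to $t\notin[0,T]$. Then $\cK_jg_j\le NM(h_j*|g_j|)$, with $M$ acting in $t$. We apply (FS) for each fixed $x$, and then (CZ) for each fixed $t$. The latter is allowed because (\ref{eq:h}) gives $|h_j|_{L_1}\le N$ and
\begin{align*}
\int_{|x|\ge2|y|}|h_j(x-y)-h_j(x)|\,dx&\le\min\Big\{|y|\,|\nabla h_j|_{L_1},\ 2\int_{|x|\ge|y|}h_j\,dx\Big\}\\
&\le N\min\big\{2^j|y|,\ (2^j|y|)^{-\varepsilon}\big\},
\end{align*}
and the sum of the last expression over $j$ is bounded uniformly in $y$.
\end{proof}

\section{Parametrix and Continuity of the Operator}

Let $\mathcal U$ be the set of bounded $f\in L_p(E)$ such that the spectra of all $f(t,\cdot)$ lie in one ball. It is dense in $L_p(E)$. For $f\in\mathcal U$, only finitely many of the functions $f_j=\varphi_j*f$ are non-zero, and $\sum_j\varphi_j*f_j=f$. Given $b\in\cM$ and $\lambda\ge\lambda_*$, we define the parametrix
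\[
\cR f=\sum_j\cR_jf,\qquad\cR_jf(t,x)=\int_0^t\!\!\int G_j^z(s,t,x-z)f_j(s,z)\,dz\,ds .
\]

\begin{prop}\label{prop:par}
Let $b,b'\in\cM$, $\lambda\ge\lambda_*$ and $f\in\mathcal U$. Then $\cR f\in\cH$, and
\begin{gather}
|\partial_t\cR f|_{L_p(E)}+|\cL^{b'}\cR f|_{L_p(E)}+\lambda|\cR f|_{L_p(E)}\le N|f|_{L_p(E)},\label{eq:par1}\\
|(\partial_t-\cL^b+\lambda)\cR f-f|_{L_p(E)}\le N\eta(\lambda)|f|_{L_p(E)},\label{eq:par2}
\end{gather}
where
\[
\eta(\lambda)=\sum_{j\ge0}\frac{a_j}{a_j+\lambda}\left(\kappa(2^{-j/2})+2^{-j\varepsilon/2}\right).
\]
The function $\eta$ is bounded, and $\eta(\lambda)\to0$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
Since $\kappa$ is monotone, the Dini condition gives $\sum_j\kappa(2^{-j/2})<\infty$. The claims about $\eta$ follow by dominated convergence. Below, all uses of Fubini's theorem and differentiation under the integral sign are justified by Lemma \ref{lem:kernel} and the boundedness of $f_j$.

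\smallskip\noindent Step I. We first let the operator be frozen at the source point as well:
\[
S_j^{b'}f(t,x)=\int_0^t\!\!\int\big(\cL^{b'}_{t,z}G_j^z(s,t,\cdot)\big)(x-z)\,f_j(s,z)\,dz\,ds .
\]
By (\ref{eq:D}) and Lemma \ref{lem:kernel},
\[
|S_j^{b'}f|+\lambda|\cR_jf|\le N\cK_jf_j .
\]
For fixed $s,t,z$, the integrands defining $S_j^{b'}f$ and $\cR_jf$ are functions of $x$ with spectrum in $\supp\hat\varphi_j$. The same is then true of the integrals. Applying (LP), Lemma \ref{lem:vector} and (LP) again, we get
\begin{equation}\label{eq:frozen}
\Big|\sum_jS_j^{b'}f\Big|_{L_p(E)}+\lambda|\cR f|_{L_p(E)}\le N|(\cK_jf_j)|_{L_p(E;l_2)}\le N|f|_{L_p(E)} .
\end{equation}
Having bounded spectrum, $\cR f$ lies in $L_p([0,T];W_p^2)\subset H_p^\nu(E)$. By (\ref{eq:G}),
\[
\cR_jf(t)=\int_0^t\big(\varphi_j*f_j+S_j^bf-\lambda\cR_jf\big)(r)\,dr .
\]
Hence $\cR f\in\cH$ and
\begin{equation}\label{eq:dt}
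(\partial_t+\lambda)\cR f=f+\sum_jS_j^bf .
\end{equation}

\noindent Step II. The function $\cL^{b'}\cR_jf(t,x)$ is given by the same integral as $S_j^{b'}f(t,x)$, with $\cL^{b'}_{t,x}$ in place of $\cL^{b'}_{t,z}$. By (\ref{eq:D}) and Lemma \ref{lem:kernel}, their difference is at most
\[
\int_0^t\!\!\int a_je^{-c(a_j+\lambda)(t-s)}\,\omega(|x-z|)\,h_j(x-z)\,|f_j(s,z)|\,dz\,ds .
\]
Splitting at $|x|=2^{-j/2}$ and using (\ref{eq:h}), we have
\[
\int\omega(|x|)h_j(x)\,dx\le N\left(\kappa(2^{-j/2})+2^{-j\varepsilon/2}\right).
\]
Young's inequality and $|f_j|_{L_p(E)}\le N|f|_{L_p(E)}$ now yield
\begin{equation}\label{eq:err}
\sum_j\big|\cL^{b'}\cR_jf-S_j^{b'}f\big|_{L_p(E)}\le N\eta(\lambda)|f|_{L_p(E)} .
\end{equation}
Estimate (\ref{eq:par1}) follows from (\ref{eq:frozen}), (\ref{eq:dt}) and (\ref{eq:err}). Estimate (\ref{eq:par2}) follows from (\ref{eq:dt}) and (\ref{eq:err}) with $b'=b$.
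\end{proof}

The continuity of the operator is a special case, by the familiar device of testing a parabolic estimate on a product of a function of $t$ and a function of $x$.

\begin{cor}\label{cor:cont}
For $b'\in\cM$ and $t_0\in[0,T]$, the operator $v\mapsto\cL^{b'}v(t_0,\cdot)$ extends uniquely from $W_p^2$ to a bounded operator from $H_p^\nu$ to $L_p$, of norm at most $N$.
\end{cor}

\begin{proof}
Replacing $b'$ by $b'(t_0,\cdot,\cdot)$, we may suppose that $b'$ does not depend on $t$ and that $T=1$. Take $b=1$ and $\lambda=\lambda_*$, and write $\psi=\psi^1(\xi)$. For $v$ with $\hat v\in C_0^\infty$, let $f(t)=v+t(\lambda-L^\mu)v\in\mathcal U$. Now $G_j^z$ does not depend on $z$, so
\[
\mathcal F\cR f(t)=\int_0^te^{(\psi-\lambda)(t-s)}\big(1+s(\lambda-\psi)\big)ds\;\hat v=t\hat v .
\]
Thus $\cR f=tv$, and (\ref{eq:par1}) gives $|\cL^{b'}v|_{L_p}\le N|f|_{L_p(E)}\le N|v|_{H_p^\nu}$. Such $v$ are dense in $W_p^2$, hence in $H_p^\nu$.
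\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\lambda_0\ge\lambda_*$ so that the factor $N\eta(\lambda)$ in (\ref{eq:par2}) is at most $1/2$ for $\lambda\ge\lambda_0$. In Steps I and II we assume $\lambda\ge\lambda_0$ and use on $\cH$ the equivalent norm
\[
\|u\|=|\partial_tu|_{L_p(E)}+|L^\mu u|_{L_p(E)}+\lambda|u|_{L_p(E)} .
\]
For $b\in\cM$ let $\cA_b=\partial_t-\cL^b+\lambda$. By Corollary \ref{cor:cont},
\begin{equation}\label{eq:cont}
|\cL^bu|_{L_p(E)}\le N_1\|u\|,\qquad b\in\cM,
\end{equation}
so $\cA_b$ is bounded from $\cH$ to $L_p(E)$.

\smallskip\noindent Step I. (Existence.) By (\ref{eq:par1}) with $b'=1$, the parametrix extends to an operator $\cR:L_p(E)\to\cH$ of norm at most $N$. By (\ref{eq:par2}), $\cA_b\cR-I$ has norm at most $1/2$ on $L_p(E)$. Consequently
\[
u=\cR\sum_{n\ge0}(I-\cA_b\cR)^nf
\]
satisfies
\begin{equation}\label{eq:est}
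\cA_bu=f,\qquad\|u\|\le N_0|f|_{L_p(E)},
\end{equation}
with the same $N_0$ for all $b\in\cM$. For $b=m\theta$, this $u$ solves (\ref{eq:main}). The first estimate of the theorem follows from (\ref{eq:est}) and from (\ref{eq:cont}) with $b=\theta$. The second follows from (\ref{eq:est}) and $|u|_{L_p(E)}\le T|\partial_tu|_{L_p(E)}$. The third holds because $\lambda\ge1$.

\smallskip\noindent Step II. (Uniqueness.) Suppose first that $\cA_1u=0$. For $v\in\mathcal S$, the function $s\mapsto e^{\lambda s}\int u(s)\,P_{t-s}v\,dx$ is absolutely continuous on $[0,t]$. Its derivative vanishes by the symmetry of $L^\mu$. Since $u(0)=0$, we get $\int u(t)v\,dx=0$. So $\cA_1$ is injective.

We pass to $m\theta$ by the method of continuity, along $b_r=1-r+rm\theta\in\cM$, $0\le r\le1$. If $\cA_{b_r}$ is injective, then Step I gives $\|u\|\le N_0|\cA_{b_r}u|_{L_p(E)}$ for every $u\in\cH$. If moreover $\cA_{b_{r'}}u=0$, then by (\ref{eq:cont})
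\[
\|u\|\le N_0\,|r-r'|\,\big|(\cL^{m\theta}-\cL^1)u\big|_{L_p(E)}\le2N_0N_1|r-r'|\,\|u\| .
\]
Thus $\cA_{b_{r'}}$ is injective whenever $|r-r'|<(2N_0N_1)^{-1}$. After finitely many steps we reach $r'=1$.

\smallskip\noindent Step III. (Small $\lambda$.) Let $0\le\lambda<\lambda_0$. A function $u$ solves (\ref{eq:main}) if and only if $e^{-(\lambda_0-\lambda)t}u$ solves it with $\lambda_0$ and $e^{-(\lambda_0-\lambda)t}f$ in place of $\lambda$ and $f$. This gives existence, uniqueness and the bound $|u|_{H_p^\nu(E)}\le Ne^{\lambda_0T}|f|_{L_p(E)}$.
\end{proof}

\section{Appendix}

It remains to check (\ref{eq:mom}). This is a standard consequence of the Potter bounds (see \cite[Chapter 2]{BGT} and \cite{MPh}), and we include the argument.

\begin{lem}
If $w$ is O-RV at zero and infinity and \textbf{A} holds, then (\ref{eq:mom}) holds for some $\varepsilon\in(0,1)$.
\end{lem}

\begin{proof}
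By \textbf{A}, we can pick $0<\alpha_2<p_1\wedge p_2$ and $q_1\vee q_2<\alpha_1<2$ such that $\alpha_1<1$ when $\sigma<1$, and $\alpha_2>1$ when $\sigma>1$. By the definition of the indices, there is $\ell>1$ with $r_i(\ell)<\ell^{\alpha_1}$ and $r_i(\ell^{-1})<\ell^{-\alpha_2}$ for $i=1,2$. Hence
\[
\ell^{\alpha_2}\le w(\ell r)/w(r)\le\ell^{\alpha_1}
\]
for all $r$ outside a compact interval $I\subset(0,\infty)$. On $I$ this quotient lies between $1$ and a constant, and a geometric progression with ratio $\ell$ meets $I$ a bounded number of times. Multiplying along such a progression and using the monotonicity of $w$, we obtain
\[
N^{-1}x^{\alpha_2}\le w(xr)/w(r)\le Nx^{\alpha_1},\qquad x\ge1,\ r>0 .
\]
Therefore $\mu_j(|y|>x)=w(2^{-j})/w(2^{-j}x)$ is at most $Nx^{-\alpha_1}$ for $x\le1$, and at most $Nx^{-\alpha_2}$ for $x\ge1$. Integrating these tails, we see that $\int_{|y|\le1}|y|^\alpha\mu_j(dy)$ for $\alpha>\alpha_1$, and $\int_{|y|>1}|y|^\alpha\mu_j(dy)$ for $0<\alpha<\alpha_2$, are bounded uniformly in $j$. This gives (\ref{eq:mom}) with $\varepsilon=\alpha_2/3$.
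\end{proof}

\end{document}
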